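\documentclass[11pt,a4paper]{article}

\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Minimizing the number of lattice points in a translated triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  \noindent
  Consider the problem of translating a rational polytope so that it covers
  as few integer points as possible. Eisenbrand and H\"ahnle proved that it is
  $NP$-hard for polygons with an unbounded number of vertices, and Nguyen and
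  Pak proved the same for polytopes with at most $64$ vertices in
  dimension~$6$. This leaves the following question:
  \begin{quote}
    Is the problem tractable for polygons with few vertices?
  \end{quote}
  We show that it is $NP$-complete already for triangles, whether they move
  along the $x$-axis or freely in the plane. The proof uses continued fractions
  to encode an arbitrary sum of floor functions in the slope of one edge. It
  also shows that the $k$-Frobenius number of three integers is $NP$-hard to
  compute when $k$ is given in binary, which answers a question of Aliev,
  De~Loera and Louveaux.

  We complement this with a fully polynomial time approximation scheme for
  minimizing the number of integer points, valid in every fixed dimension and
  for every fixed number of parameters.
\end{abstract}

\section{Introduction}

In fixed dimension, one can find an integer point of a rational polyhedron with
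the algorithm of Lenstra~\cite{Len83} and count the integer points of a
rational polytope with the algorithm of Barvinok~\cite{Bar94}, both in
polynomial time. For a \emph{parametric polyhedron}
$P_b = \{x \in \R^n : Ax \leq b\}$, one can even compute a formula for
$|P_b \cap \Z^n|$ as a function of $b$~\cite{BP99}. Eisenbrand and
H\"ahnle~\cite{EH13} asked whether this function can also be minimized
efficiently.
\begin{quote}
  \textsc{Integer Point Minimization}

  \begin{tabular}{ll}
    Given: & a rational $m \times n$ matrix $A$, a rational polyhedron $Q \subseteq \R^m$, $k \in \N$ \\
    Decide: & $\exists b \in Q :~ |P_b \cap \Z^n| \leq k$
  \end{tabular}
\end{quote}
For $k=0$ and fixed $n$, the problem is solvable in polynomial
time~\cite{Kan92,ES08}. For general $k$, Eisenbrand and H\"ahnle proved
$NP$-hardness when the $P_b$ are the horizontal translates of a convex polygon.
Their reduction spends two edges on each of many arithmetic progressions, so the
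number of vertices grows with the instance. Nguyen and Pak~\cite{NP21} obtained
hardness with at most $64$ vertices, at the price of moving to dimension~$6$.
To our knowledge, these two incomparable theorems are the strongest hardness
results for translations; see also the recent account in~\cite{FH26}.

A related problem concerns coins. For a vector $a$ of $n \geq 2$ positive
integers with greatest common divisor one, and for $t \in \Z$, let
\[
  r_a(t) = |\{ s \in \Z_{\geq 0}^n : a^Ts = t \}|
  \qquad\text{and}\qquad
  F_k(a) = \max \{ t \in \Z : r_a(t) < k \}.
\]
The number $F_k(a)$ is the \emph{$k$-Frobenius number}. Beck and
Robins~\cite{BR04} introduced it and gave a formula for $n=2$. It can be
computed in polynomial time if both $n$ and $k$ are fixed, as shown by
Kannan~\cite{Kan92} for $k=1$ and by Aliev, De~Loera and Louveaux~\cite{ADL16}
in general. The latter authors asked what happens if $n$ is fixed and $k$ is
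part of the input, and they suspected $NP$-hardness. The question is also
recorded as open in~\cite{NP21}.

\subsubsection*{Contributions of this paper}

Our main result, Theorem~\ref{thm:triangle}, is that three vertices in dimension
two suffice. That is, the following problem is $NP$-complete.
\begin{quote}
  \textsc{Triangle Translation}

  \begin{tabular}{ll}
    Given: & a triangle $T \subseteq \R^2$ with rational vertices, $k \in \N$ \\
    Decide: & $\exists \lambda \in [0,1] :~ |(T + \lambda e_1) \cap \Z^2| \leq k$
  \end{tabular}
\end{quote}
This strengthens the hardness theorems of both~\cite{EH13} and~\cite{NP21}. The
problem stays $NP$-complete if all translations of the plane are allowed, and
also if one maximizes instead of minimizing.

The same construction shows that computing $F_k(a_1,a_2,a_3)$ is $NP$-hard
(Theorem~\ref{thm:frobenius}). This settles the question above with the least
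possible number of coins. It also shows that every finite sequence of integers
occurs, up to an additive constant, as consecutive values of the Ehrhart
function of a rational triangle (Corollary~\ref{cor:ehrhart}). For a sequence of
length $D$, the construction in~\cite{NP21} uses dimension $O(\log D)$.

\bigskip

\noindent
Our second result concerns approximation. For a polygon translated along a line,
Eisenbrand and H\"ahnle approximate the minimum within a factor of $1+\eps$ in a
time whose bound is exponential in $1/\eps$. Theorem~\ref{thm:fptas} gives a
running time polynomial in $1/\eps$. It applies to any parametric polytope, as
long as $n$ is fixed and $Q$ is a polytope of fixed dimension. The restriction
on the dimension of $Q$ cannot be dropped unless $P=NP$.

The algorithm combines the slicing of thin polytopes, as in~\cite{Kan92,EH13},
with the dyadic cells of Cook, Hartmann, Kannan and McDiarmid~\cite{CHKM92}. It
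tests one integer point from each cell of a decomposition, a plan that
Hildebrand~\cite{Hil26} also follows for polynomial objective functions. The
task here is to find a decomposition that controls a counting function.

\section{Triangle translation is NP-complete}
\label{sec:hardness}

We first pass from the translates of a triangle to the values of $r_a$ for three
coins. We then show that these values can be prescribed on a long interval. All
numbers are encoded in binary. We write $\{x\} = x - \floor{x}$, and we apply
$\floor{\cdot}$ to vectors componentwise.

\subsection{Triangles and their coin systems}

Let $D,p,q$ be positive integers with $\gcd(q,pD)=1$. We associate with them
\begin{equation}
  \label{eq:coins}
  a = \begin{pmatrix} D \\ q \\ q+pD \end{pmatrix}, \qquad
  A = \begin{pmatrix} q & p \\ -D & 1 \\ 0 & -1 \end{pmatrix}, \qquad
  T(b) = \{ \xi \in \R^2 : A\xi \leq b \} \quad (b \in \R^3).
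\end{equation}
The entries of $a$ are pairwise coprime, and $a^TA = 0$. The next lemma is an
explicit form of the correspondence between coins and simplices used by
Kannan~\cite{Kan92} and, for $k$-Frobenius numbers, by Aliev, Fukshansky and
Henk~\cite{AFH12}.

\begin{lemma}
  \label{lem:coins}
  For every $b \in \R^3$, one has $|T(b) \cap \Z^2| = r_a(a^T\floor{b})$.
  If $a^Tb > 0$, then $T(b)$ is a triangle. Its translates are the $T(b')$ with
  $a^Tb' = a^Tb$, and its horizontal translates are those for which in addition
  $b'_3 = b_3$.
\end{lemma}
\begin{proof}
  The matrix $A$ maps $\R^2$ bijectively onto the plane $\{v : a^Tv=0\}$. Thus
  $\xi \mapsto b - A\xi$ identifies $T(b)$ with
  $\{ s \geq 0 : a^Ts = a^Tb \}$, which is a triangle if $a^Tb>0$. The claims on
  translates follow from $T(b) + u = T(b+Au)$ and $(Au)_3 = -u_2$.

  Now let $v \in \Z^3$ with $a^Tv=0$, and put $y = -v_3$. Then
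  $D(v_1 - py) = q(y - v_2)$. Since $\gcd(D,q)=1$, the number $x = (y-v_2)/D$ is
  an integer, and $A(x,y)^T = v$. Hence $A$ also maps $\Z^2$ bijectively onto
  $\{v \in \Z^3 : a^Tv=0\}$. It follows that $\xi \mapsto \floor{b} - A\xi$ is a
  bijection from $T(b) \cap \Z^2 = T(\floor{b}) \cap \Z^2$ to
  $\{ s \in \Z^3_{\geq 0} : a^Ts = a^T\floor{b} \}$.
\end{proof}

Adding one coin of value $D$ shows that $r_a(t) \leq r_a(t+D)$. Therefore, for
every $N \in \Z$,
\begin{equation}
  \label{eq:window}
  \min_{t \geq N} r_a(t) = \min_{0 \leq j < D} r_a(N+j)
  \qquad\text{and}\qquad
  \max_{t < N+D} r_a(t) = \max_{0 \leq j < D} r_a(N+j).
\end{equation}
So only a window of $D$ consecutive values matters. A \emph{step function of
modulus $D \geq 2$} is a function on $\{0,\dots,D-1\}$ of the form
\[
  g(j) = \sum_{i=1}^m w_i \floor{\frac{\alpha_i j + \beta_i}{D}},
  \qquad w_i, \alpha_i, \beta_i \in \Z.
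\]
It is encoded by $D$ and these $3m$ integers. For example, if $\mu$ divides $D$,
then the indicator function of the residue class $j \equiv \rho \pmod \mu$ is the
step function
\begin{equation}
  \label{eq:indicator}
  \floor{\frac{j-\rho}{\mu}} - \floor{\frac{j-\rho-1}{\mu}}.
\end{equation}
The following theorem is the core of the reduction. Its proof is given in
Section~\ref{sec:cf}.

\begin{theorem}
  \label{thm:realization}
  Given a step function $g$ of modulus $D$, one can compute in polynomial time
  positive integers $p,q,N$ with $\gcd(q,pD)=1$ and an integer $M$ such that the
  coins $a$ in~\eqref{eq:coins} satisfy
  \[ r_a(N+j) = M + g(j) \qquad \text{for all } 0 \leq j < D. \]
\end{theorem}

Step functions are hard to minimize. We use the encoding of truth assignments by
residues that goes back to Stockmeyer and Meyer~\cite{SM73}.

\begin{lemma}
  \label{lem:sat}
  Given a 3-CNF formula, one can compute in polynomial time a step function
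  $g \geq 0$ that has a zero if and only if the formula is satisfiable.
\end{lemma}
\begin{proof}
  Assign the $i$-th prime $\pi_i$ to the $i$-th variable, and let $D$ be the
  product of these primes. An integer $j$ encodes the assignment in which the
  $i$-th variable is true exactly if $\pi_i$ divides $j$. Every assignment is
  encoded by some $0 \leq j < D$. Whether a clause is violated depends only on
  $j$ modulo the product $\mu$ of the at most three primes of its variables, and
  $\mu$ is bounded by a polynomial in the number of variables. Let $g$ be the
  sum of~\eqref{eq:indicator} over all clauses and all violating residues $\rho$.
  Then $g(j)$ is the number of violated clauses.
\end{proof}

\begin{theorem}
  \label{thm:triangle}
  Triangle Translation is $NP$-complete. The same holds if $\lambda e_1$ is
  replaced by an arbitrary vector of $\R^2$, and both versions are
  $NP$-complete with ``$\geq k$'' in place of ``$\leq k$''.
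\end{theorem}
\begin{proof}
  By periodicity, it suffices to consider translations in $[0,1]e_1$ or in
  $[0,1]^2$. By Lemma~\ref{lem:grid} below, every count that occurs is attained
  by a rational translation of polynomial encoding length. Barvinok's algorithm
  verifies the count, so all four problems are in $NP$.

  For hardness, let $g$ come from Lemma~\ref{lem:sat} and apply
  Theorem~\ref{thm:realization}. If $M<0$, then $g$ has no zero and we output a
  fixed No-instance, so assume $M \geq 0$. Since $\gcd(D,q)=1$, for every
  $t \in \Z$ there is a vector $b^t \in \Z^2 \times \{0\}$ with $a^Tb^t = t$.

  Put $\sigma = a_1+a_2+a_3$ and let $T = T(b)$ for a rational vector $b$ with
  \[ b_3 = 1 - \frac{1}{2a_3} \qquad\text{and}\qquad a^Tb = N + \sigma - 1. \]
  Any translate $T(b')$ of $T$ satisfies $a^T\floor{b'} > a^Tb' - \sigma = N-1$.
  By Lemma~\ref{lem:coins} and~\eqref{eq:window}, it contains at least
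  $M + \min g$ integer points. Conversely, for $0 \leq j < D$ let
  \[
    b' = b^{N+j} + (\phi,\phi,b_3)^T, \qquad
    \phi = 1 - \frac{j + 1/2}{D+q} \in (0,1).
  \]
  Then $a^Tb' = N+\sigma-1$, $b'_3=b_3$ and $\floor{b'} = b^{N+j}$. Hence $T(b')$
  is a horizontal translate of $T$ with exactly $M+g(j)$ integer points. The
  minimum over horizontal translations and the minimum over all translations are
  thus both equal to $M + \min g$. With $k=M$, we have a Yes-instance if and only
  if the formula is satisfiable.

  For maximization, apply Theorem~\ref{thm:realization} to $-g$ instead, and let
  $T = T(b^{N+D-1})$. Any translate $T(b')$ has $a^T\floor{b'} < N+D$, so it
  contains at most $M - \min g$ integer points by~\eqref{eq:window}. The
  horizontal translate given by $b' = b^{N+j} + (\phi,\phi,0)^T$ with
  $\phi = (D-1-j)/(D+q)$ contains exactly $M - g(j)$ integer points. Again we
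  take $k=M$.
\end{proof}

\begin{theorem}
  \label{thm:frobenius}
  For every fixed $n \geq 3$, it is $NP$-complete to decide, given $n$ coins $a$
  and positive integers $k$ and $N$, whether $F_k(a) \geq N$. For $n=3$, this
  holds even for pairwise coprime coins.
\end{theorem}
\begin{proof}
  As in~\eqref{eq:window}, we have $F_k(a) \geq N$ if and only if $r_a(t)<k$ for
  some $N \leq t < N+a_1$. Such a $t$ is a certificate that can be checked with
  Barvinok's algorithm. For hardness, take $g,a,N$ and $M \geq 0$ as in the
  minimization part of the previous proof. Then $F_{M+1}(a) \geq N$ if and only
  if $g$ has a zero. For $n>3$, add coins larger than $N+D$. They do not change
  $r_a$ on the window.
\end{proof}

The \emph{Ehrhart function} of a rational polygon $P$ maps a positive integer $t$
to $|tP \cap \Z^2|$. Both parts of the next corollary were known in higher
dimension~\cite{NP21}, the first one in dimension~$6$.

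\begin{corollary}
  \label{cor:ehrhart}
  Given a rational triangle $P$ and $k \in \N$, it is $NP$-hard to compute the
  largest integer $t$ with $|tP \cap \Z^2| < k$. Moreover, for all integers
  $c_0,\dots,c_{D-1}$ with $D \geq 2$, one can compute in polynomial time a
  rational triangle $P$ and integers $N>0$ and $M$ such that
  $|(N+j)P \cap \Z^2| = M + c_j$ for $0 \leq j < D$.
\end{corollary}
\begin{proof}
  Let $b \in \Z^3$ with $a^Tb=1$ and let $P = T(b)$. Then $tP = T(tb)$, so the
  Ehrhart function of $P$ is $r_a$ by Lemma~\ref{lem:coins}. The first claim
  follows from the reduction in Theorem~\ref{thm:frobenius}. For the second,
  note that $j \mapsto c_j$ is a step function by~\eqref{eq:indicator} with
  $\mu=D$, and apply Theorem~\ref{thm:realization}.
\end{proof}

\subsection{Continued fractions and step functions}
\label{sec:cf}

Counting the integer points of a triangle row by row leads to sums of the form
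$\sum_y \floor{\theta - py/q}$. A classical method of Ostrowski~\cite{Ost22}
estimates such a sum by cutting it into blocks whose lengths are denominators of
convergents of $p/q$. By Hermite's identity
\[
  \sum_{z=0}^{q_i-1} \floor{\theta + \frac{z}{q_i}} = \floor{q_i\theta},
\]
a block of length $q_i$ contributes roughly $\floor{q_i\theta}$ plus a constant.
We run this method backwards and design $p/q$ so that the $q_i$ have prescribed
residues and the estimate is exact. Continued fractions were used by Nguyen and
Pak~\cite{NP22} for a similar purpose, namely to pack many arithmetic
progressions into a short Presburger sentence.

\begin{lemma}
  \label{lem:floorsum}
  Given an integer $G \geq 2$, integers $c_1,\dots,c_m$ and positive integers
  $w_1,\dots,w_m$, one can compute in polynomial time positive integers
  $p,q,q_1,\dots,q_m$ with the following properties.
  \begin{enumerate}
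    \item $\gcd(p,q)=1$, $q \equiv 1 \pmod G$, and $q_i \equiv c_i \pmod G$ for all $i$.
    \item Let $H = \sum_i w_iq_i$. There is a constant $C$ such that, for all
      $\theta \in \frac{1}{G}\Z$ and $0 \leq \tau < \frac{2}{q}$,
      \[
        \sum_{y=0}^{H-1} \floor{\theta + \tau - \frac{p}{q}\,y}
        = C + \sum_{i=1}^m w_i \floor{q_i\theta}.
      \]
  \end{enumerate}
\end{lemma}
\begin{proof}
  Put $W = \sum_i w_i$, $L = 3GW$ and $c_0=0$. Let $\nu_i \in \{1,\dots,G\}$ be
  congruent to $c_i - c_{i-1}$ modulo $G$. Starting from $(p_0,q_0) = (1,0)$ and
  $(p'_0,q'_0) = (0,1)$, define for $i = 1,\dots,m$
  \begin{align*}
    (p_i,q_i) &= (p_{i-1},q_{i-1}) + \nu_i\,(p'_{i-1},q'_{i-1}), \\
    (p'_i,q'_i) &= (p'_{i-1},q'_{i-1}) + L\,(p_i,q_i),
  \end{align*}
  and let $(p,q) = (p'_m,q'_m)$. In other words, $p/q$ is the continued fraction
  $[0;\nu_1,L,\dots,\nu_m,L]$. Each round multiplies the largest number by at
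  most $(G+1)(L+1)$, so all numbers have polynomial encoding length. By
  induction, $p_iq'_i - p'_iq_i = 1$, $q'_i \equiv 1 \pmod G$ and
  $q_i \equiv c_i \pmod G$. This proves the first property.

  We have $1 \leq q_1 \leq \dots \leq q_m$ and $q \geq q'_i > Lq_i$. The vector
  $(p,q)$ is a nonnegative combination of $(p_i,q_i)$ and $(p'_i,q'_i)$, and so
  $p'_i/q'_i \leq p/q \leq p_i/q_i$. Consequently,
  \begin{equation}
    \label{eq:delta}
    \delta_i := p_i - \frac{p}{q}\,q_i
    \qquad\text{satisfies}\qquad
    0 \leq \delta_i \leq \frac{1}{q'_i} < \frac{1}{Lq_i}.
  \end{equation}

  Cut $\{0,\dots,H-1\}$ into consecutive blocks, beginning with the longest:
  first $w_m$ blocks of length $q_m$, then $w_{m-1}$ blocks of length $q_{m-1}$,
  and so on, as in Figure~\ref{fig:blocks}. A block of length $q_i$ consists of
  the numbers
  \[ y = \sum_{l \geq i} n_lq_l + z, \qquad 0 \leq z < q_i, \]
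  where $n_l = w_l$ for $l>i$ and $0 \leq n_i < w_i$. With
  $X = \sum_{l \geq i} n_lp_l \in \Z$, we get
  \[
    \theta + \tau - \frac{p}{q}\,y
    = -X + \Big( \theta - \frac{p_i}{q_i}\,z \Big) + \eta,
    \qquad
    \eta = \tau + \sum_{l \geq i} n_l\delta_l + \frac{z}{q_i}\,\delta_i.
  \]
  By~\eqref{eq:delta} and $\tau < 2/(Lq_i)$, we have
  $0 \leq \eta < (2+W)/(Lq_i) \leq 1/(Gq_i)$. The term in parentheses is an
  integer multiple of $1/(Gq_i)$, so adding $\eta$ does not change its floor.
  The block therefore contributes
  \[ -q_iX + \sum_{z=0}^{q_i-1} \floor{\theta - \frac{p_i}{q_i}\,z}. \]
  Since $\gcd(p_i,q_i)=1$, the numbers $-p_iz$ run through all residues modulo
  $q_i$. By Hermite's identity, the contribution is $\floor{q_i\theta}$ plus an
  integer that depends on neither $\theta$ nor $\tau$. Summing over the blocks
  gives the second property.
\end{proof}

\begin{figure}
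  \begin{center}
    \begin{tikzpicture}
      \begin{scope}
        \clip (0,0) -- (7,0) -- (2,4.2) -- cycle;
        \foreach \y in {1.3,2.6,3.0,3.4,3.6,3.8,4.0}
          \draw[dashed] (0,\y) -- (7,\y);
      \end{scope}
      \draw[very thick] (0,0) -- (7,0) -- (2,4.2) -- cycle;
      \node[left] at (0.8,2) {$Dx = y - b_2$};
      \node[right] at (4.8,2) {$qx = b_1 - py$};
      \node[below] at (3.5,0) {$y=0$};
      \draw[|-|] (8,0) -- (8,2.6);
      \draw[|-|] (8,2.6) -- (8,3.4);
      \draw[|-|] (8,3.4) -- (8,4.2);
      \node[right] at (8.1,1.3) {$w_3$ blocks of $q_3$ rows};
      \node[right] at (8.1,3.0) {$w_2$ blocks of $q_2$ rows};
      \node[right] at (8.1,3.8) {$w_1$ blocks of $q_1$ rows};
    \end{tikzpicture}
  \end{center}
  \caption{The triangle in the proof of Theorem~\ref{thm:realization} for $m=3$,
    not to scale. Along the right edge, each block contributes one term of the
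    step function. The left edge cancels the linear part of their sum.}
  \label{fig:blocks}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:realization}]
  We write $\doteq$ between two functions of $j \in \{0,\dots,D-1\}$ that differ
  by a constant.

  We begin by normalizing the representation of $g$. Since $\floor{j/D}$ vanishes
  on the domain, we can add a multiple of it to achieve $\sum_i w_i\alpha_i = 0$.
  The identity $-\floor{v/D} = \floor{(D-1-v)/D}$ for $v \in \Z$ changes the sign
  of a weight $w_i$ and preserves $w_i\alpha_i$. A term of weight zero can be
  replaced by $1 \cdot \floor{0/D}$. So we may assume that all $w_i$ are positive
  and that $\sum_i w_i\alpha_i=0$. Then
  \begin{equation}
    \label{eq:fractional}
    g(j) \doteq -\sum_{i=1}^m w_i \left\{ \frac{\alpha_ij+\beta_i}{D} \right\}.
  \end{equation}

  Apply Lemma~\ref{lem:floorsum} with $G = D^2$ and $c_i = D\beta_i + \bar\alpha_i$,
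  where $\bar\alpha_i \in \{0,\dots,D-1\}$ is congruent to $-\alpha_i$ modulo $D$.
  We obtain $\gcd(q,pD)=1$ and
  \[
    q_i \equiv -\alpha_i, \qquad \floor{q_i/D} \equiv \beta_i, \qquad
    H \equiv 0 \pmod D.
  \]
  For $\theta_j = 1/D^2 - j/D$, it follows that
  \[
    \floor{q_i\theta_j}
    = \floor{\frac{\floor{q_i/D} - q_ij}{D}}
    = \frac{\floor{q_i/D} - q_ij}{D} - \left\{ \frac{\alpha_ij+\beta_i}{D} \right\}.
  \]
  Together with~\eqref{eq:fractional}, this gives
  \begin{equation}
    \label{eq:rightedge}
    \sum_{i=1}^m w_i \floor{q_i\theta_j} \doteq g(j) - \frac{H}{D}\,j.
  \end{equation}

  Next we choose the window. Let $B_1 = \lceil q/D^2 \rceil$, and let $B_2$ be
  the smallest integer for which $N := DB_1 + qB_2$ is at least $(H-1)a_3$. Note
  that $N>0$, because $H \geq D \geq 2$. For $0 \leq j < D$, consider the integer
  vector
  \[
    b = \Big( B_1 - \frac{q-1}{D}\,j,\;\; B_2 + j,\;\; 0 \Big)^T.
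  \]
  It satisfies $a^Tb = N+j$, so that $r_a(N+j) = |T(b) \cap \Z^2|$. At height
  $y \geq 0$, the triangle $T(b)$ consists of the points with
  \[ \frac{y-b_2}{D} \leq x \leq \frac{b_1-py}{q}, \]
  and this interval is nonempty exactly if $a_3y \leq N+j$. By the choice of $B_2$,
  \[ (H-1)a_3 \leq N+j < (H-1)a_3 + q + D \leq Ha_3. \]
  Hence, for every $j$, the rows of integer height are those with
  $y = 0,\dots,H-1$, and
  \begin{equation}
    \label{eq:rows}
    r_a(N+j) = H + \sum_{y=0}^{H-1} \floor{\frac{b_1}{q} - \frac{p}{q}\,y}
                 + \sum_{y=0}^{H-1} \floor{\frac{B_2+j-y}{D}}.
  \end{equation}

  In the first sum, we have $b_1/q = \theta_j + \tau$ with
  \[
    \tau = \Big( \frac{B_1}{q} - \frac{1}{D^2} \Big) + \frac{j}{Dq}
    \in \Big[ 0, \frac{2}{q} \Big).
  \]
  By Lemma~\ref{lem:floorsum} and~\eqref{eq:rightedge}, this sum is
  $g(j) - jH/D$ up to a constant. When $j$ increases by one, a term of the second
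  sum increases by one if $y \equiv B_2+j+1 \pmod D$ and is unchanged otherwise.
  As $D$ divides $H$, the second sum is $jH/D$ up to a constant. Thus
  $r_a(N+j) \doteq g(j)$. Finally, we compute $M = r_a(N) - g(0)$ with Barvinok's
  algorithm.
\end{proof}

\section{A fully polynomial time approximation scheme}
\label{sec:fptas}

For a rational polytope $R \subseteq \R^d \times \R^n$ and a parameter
$z \in \R^d$, we write
\[ R_z = \{ x \in \R^n : (z,x) \in R \} \qquad\text{and}\qquad f(z) = |R_z \cap \Z^n|. \]
We call two nonnegative numbers \emph{$\eps$-close} if each is at most $1+\eps$
times the other. The goal of this section is to approximate all values of $f$ at
once.

\begin{theorem}
  \label{thm:fptas}
  Fix $d$ and $n$. Given a nonempty rational polytope $Z \subseteq \R^d$, a
  rational polytope $R \subseteq Z \times \R^n$ and a rational $\eps>0$, one can
  compute, in time polynomial in the input length and $1/\eps$, a finite set
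  $S \subseteq Z$ such that for every $z \in Z$ there is a $z' \in S$ for which
  $f(z)$ and $f(z')$ are $\eps$-close. The same holds with $Z \cap \Z^d$ in place
  of $Z$.
\end{theorem}

Evaluating $f$ on $S$ with Barvinok's algorithm yields a fully polynomial time
approximation scheme for both the minimum and the maximum. After parametrizing
the affine hull of $Q$, this covers \textsc{Integer Point Minimization} for
bounded $P_b$ whenever $n$ is fixed and $Q$ is a polytope of fixed dimension. In
particular, it covers translations in every fixed dimension. It also shows that
the binary encoding of $k$ is essential in Theorem~\ref{thm:frobenius}.

\begin{corollary}
  For a fixed number of coins, $F_k(a)$ can be computed in time polynomial in $k$
  and the encoding length of $a$.
\end{corollary}
\begin{proof}
  To decide whether $F_k(a) \geq N$, apply the integer version of
  Theorem~\ref{thm:fptas} with $Z = [N,N+a_1-1]$,
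  $R = \{ (t,s) : t \in Z,\ s \geq 0,\ a^Ts=t \}$ and $\eps = 1/k$. As
  $(k-1)(1+1/k)<k$, some $t \in Z \cap \Z$ has $r_a(t)<k$ if and only if some
  $t \in S$ does. Now use binary search. The amount $(k-1)a_1a_2$ has at least $k$
  representations, so $F_k(a) \leq F_1(a) + (k-1)a_1a_2$, and Schur's classical
  bound gives $F_1(a) \leq \max_i a_i^2$.
\end{proof}

The number of parameters has to be fixed, even for $n=2$. Indeed, given a graph
on $\{1,\dots,m\}$, let $Z$ consist of the $z \in [-\frac12,\frac12]^m$ with
$z_i+z_l \geq 0$ for all edges $\{i,l\}$, and let $R_z$ be defined by
\[
  1 \leq x \leq m, \qquad y \leq m^2, \qquad
  y \geq 2ix - i^2 - z_i \quad (i=1,\dots,m).
\]
Since $2ix - i^2 = x^2 - (x-i)^2$, the integer points in column $x=i$ start at
height $i^2$ if $z_i \geq 0$ and at height $i^2+1$ otherwise. So $f(z) \leq m^3$,
and $f(z)$ is a constant minus the size of $\{i : z_i<0\}$. The sets of this
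form are exactly the independent sets of the graph. An approximation of the
minimum with $\eps = 1/(2m^3)$ would find a largest one.

\medskip

The idea behind Theorem~\ref{thm:fptas} is to cut the parameter space into cells
on which the shape of $R_z$ is constant up to a factor of two. If this shape is
thin, then a constant number of lattice hyperplanes cover the integer points,
and we use induction. If it is wide, then the count is nearly determined by a
small grid of test points around one integer point of $R_z$. In both cases, a
constant number of auxiliary integer variables suffices to describe the situation
by linear inequalities.

We use the following standard facts about fixed dimension. Vertices and
projections of rational polytopes can be computed in polynomial time. A finite
set $\cH$ of rational affine functions divides space into \emph{cells}, the
maximal sets on which each function has a constant sign $-$, $0$ or $+$. There
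are polynomially many cells, and they can be listed in polynomial time. Lenstra's
algorithm finds an integer point in a given cell, if there is one; after clearing
denominators, a strict inequality $\varphi>0$ is replaced by $\varphi \geq 1$.
To \emph{add the inequalities} of a polytope to $\cH$ means to add the affine
functions of a system that defines it.

The first lemma reduces real parameters to integer parameters.

\begin{lemma}
  \label{lem:grid}
  For $Z$ and $R$ as in Theorem~\ref{thm:fptas}, one can compute in polynomial
  time a positive integer $\Delta$ such that for every $z \in Z$ there is a
  $z' \in Z \cap \frac{1}{\Delta}\Z^d$ with $f(z')=f(z)$.
\end{lemma}
\begin{proof}
  Describe $R$ by a system $Ez + E'x \leq \beta$ with integer data that includes
  the inequalities of $Z$. Then $E$ has rank $d$. Both membership in $Z$ and the
  set $R_z \cap \Z^n$ depend only on $\floor{\beta - Ez}$. Let $\Delta$ be $d+1$
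  times the product of the absolute values of the nonzero $d \times d$ minors of
  $E$. There are polynomially many of them.

  Given $z \in Z$, put $\kappa = \floor{\beta - Ez}$ and consider the polytope
  $Y = \{ y \in \R^d : \kappa \leq \beta - Ey \leq \kappa + \mathbf{1} \}$. By
  Carath\'eodory's theorem, $z$ is a convex combination with positive coefficients
  of $d+1$ vertices of $Y$, not necessarily distinct. Let $z'$ be their average.
  By Cramer's rule, $z' \in \frac{1}{\Delta}\Z^d$. An inequality of $Y$ that is
  strict at $z$ is strict at one of these vertices, and hence at $z'$. Thus
  $\floor{\beta - Ez'} = \kappa$.
\end{proof}

The second lemma is a form of the rounding step in Lenstra's
algorithm~\cite{Len83}. Let $\gamma = 2n^3\,2^{n^2}$.

\begin{lemma}
  \label{lem:rounding}
  Let $n \geq 1$ be fixed. Given a nonempty rational polytope $K \subseteq \R^n$,
  one can compute in polynomial time a unimodular matrix $U$ with the following
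  property. If $\ell_i$ denotes the width of $UK$ along $e_i$, then either some
  $\ell_i$ is zero, or $UK$ contains a translate of $\prod_i [0,\ell_i/\gamma]$.
\end{lemma}
\begin{proof}
  If $K$ lies in a hyperplane, extend a primitive integer normal vector to a
  unimodular matrix. Otherwise, choose vertices $v_0,\dots,v_n$ of $K$ that span a
  simplex of maximal volume, and let $V$ have the columns $v_i - v_0$. Then
  $K' = V^{-1}(K-v_0)$ satisfies $[0,1/n]^n \subseteq K' \subseteq [-1,1]^n$.

  The LLL algorithm~\cite{LLL82} computes a basis $B = (b_1,\dots,b_n)$ of the
  lattice $V^{-1}\Z^n$ with $\prod_i \|b_i\| \leq 2^{n^2} |\det B|$. The matrix
  $U = (VB)^{-1}$ is unimodular, and $UK$ is a translate of $B^{-1}K'$. By
  Cramer's rule and Hadamard's inequality, the $i$-th row of $B^{-1}$ has norm at
  most $2^{n^2}/\|b_i\|$. As $K'$ has diameter at most $2n$, we get
  $\ell_i\|b_i\| \leq \gamma/n^2$. The parallelepiped $B\prod_i [0,\ell_i/\gamma]$
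  thus has diameter at most $1/n$, so a translate of it lies in $K'$.
\end{proof}

Let $\cH$ be a finite set of rational affine functions on $\R^d \times \R^c$. We
call $\cH$ an \emph{$\eps$-arrangement} for $R$ if every $z \in \Z^d$ has a
\emph{witness} $u \in \Z^c$ with the following property: for all integer points
$(z',u')$ in the cell of $(z,u)$, the numbers $f(z)$ and $f(z')$ are $\eps$-close.
Adding further functions or unused variables preserves this property.

\begin{lemma}
  \label{lem:arrangement}
  For every $n$ there is a constant $c(n)$ such that, for fixed $d$ and $n$, an
  $\eps$-arrangement with $c = c(n)$ for a rational polytope
  $R \subseteq \R^d \times \R^n$ can be computed in time polynomial in the input
  length and $1/\eps$.
\end{lemma}
\begin{proof}
  We use induction on $n$, for all $d$ simultaneously. For $n=0$, take $c(0)=0$
  and the inequalities of $R$. Now let $n \geq 1$, and assume that $R$ is nonempty.

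  \medskip\noindent\emph{Fixing the shape.}
  Write the projection of $R$ to $\R^d$ as
  $\Pi = \{ z : \sigma_i(z) \geq 0 \text{ for all } i \}$, where the $\sigma_i$
  are affine functions with integer coefficients. Choose a polynomially bounded
  $\kappa$ such that $\sigma_i < 2^\kappa$ on $\Pi$ for all $i$. Let $\cH_0$
  consist of all $\sigma_i$ and all $\sigma_i - 2^l$ with $0 \leq l \leq \kappa$.
  Each cell of $\cH_0$ either lies in $\Pi$ or is disjoint from $\Pi$, and in the
  latter case $f$ vanishes on it.

  Let $z,z'$ be integer points of a cell $C \subseteq \Pi$. For each $i$, the
  integers $\sigma_i(z)$ and $\sigma_i(z')$ are both zero or lie in a common
  interval $[2^l,2^{l+1})$. Hence $\sigma_i(z') \leq 2\sigma_i(z)$, that is,
  $2z-z' \in \Pi$. By convexity,
  $R_z \supseteq \frac12 R_{z'} + \frac12 R_{2z-z'}$, so $R_z$ contains a translate
  of $\frac12 R_{z'}$.

  For each cell $C \subseteq \Pi$ that contains an integer point, compute such a
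  point $z_C$ and apply Lemma~\ref{lem:rounding} to $R_{z_C}$. While we deal with
  $C$, we apply the resulting unimodular transformation to the variables $x$,
  which does not change $f$. Then, for every $z \in C \cap \Z^d$,
  \begin{enumerate}
    \item[(a)] the width of $R_z$ along $e_i$ is at most $2\ell_i$, and
    \item[(b)] if all $\ell_i$ are positive, then $R_z$ contains a translate of
      $\prod_i [0,\ell_i/(2\gamma)]$.
  \end{enumerate}
  We will construct a set $\cH_C$ that has the defining property of an
  $\eps$-arrangement when $z$ and $z'$ are restricted to $C$. The union of $\cH_0$
  and all $\cH_C$ is then an $\eps$-arrangement. The sets $\cH_C$ can share their
  auxiliary variables, since the witness of $z$ only has to serve the cell that
  contains $z$.

  \medskip\noindent\emph{Thin cells.}
  Suppose that some $\ell_i$ is less than $2\gamma$, say $\ell_1$. Let $f'(z,h)$ be
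  the number of integer points of $R_z$ with $x_1=h$. This is the counting function
  of $R$ viewed in $\R^{d+1} \times \R^{n-1}$, and by induction we can compute an
  $\eps$-arrangement $\cH'$ for it. Put $\omega = 4\gamma+1$ and
  \[ \Pi' = \{ (z,h) : |x_1-h| \leq 1 \text{ for some } x \in R_z \}. \]
  By~(a), every integer point $(z,h) \in \Pi'$ with $z \in C$ satisfies
  \begin{equation}
    \label{eq:slices}
    f(z) = \sum_{i=-\omega}^{\omega} f'(z,h+i).
  \end{equation}
  We use the auxiliary variables $h \in \Z$ and
  $u_{-\omega},\dots,u_\omega \in \Z^{c(n-1)}$. The set $\cH_C$ consists of the
  inequalities of $\Pi'$ and of the functions $\varphi(z,h+i,u_i)$ for
  $\varphi \in \cH'$ and $|i| \leq \omega$.

  As a witness for $z \in C \cap \Z^d$, take an integer $h$ with $(z,h) \in \Pi'$
  together with witnesses $u_i$ for the parameters $(z,h+i)$. Consider an integer
  point $(z',h',u')$ in the same cell of $\cH_C$, with $z' \in C$. Then
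  $(z',h') \in \Pi'$, and $f'(z,h+i)$ and $f'(z',h'+i)$ are $\eps$-close for all
  $|i| \leq \omega$. By~\eqref{eq:slices}, so are $f(z)$ and $f(z')$.

  \medskip\noindent\emph{Wide cells.}
  Suppose that $\ell_i \geq 2\gamma$ for all $i$, and put $v = \prod_i \ell_i$. A
  closed interval of length $\lambda \geq 1$ contains at least $\lambda/2$
  integers, so (b) gives
  \begin{equation}
    \label{eq:many}
    f(z) \geq \frac{v}{(4\gamma)^n} > 0 \qquad \text{for all } z \in C \cap \Z^d.
  \end{equation}
  Let
  \[
    L = \left\lceil \frac{2n^2(20\gamma)^n}{\eps} \right\rceil, \qquad
    t_i = \floor{\frac{\ell_i}{L}}, \qquad
    \cB = \Z^n \cap \prod_i [-2\ell_i,2\ell_i].
  \]
  Every integer point lies in exactly one of the boxes $y + \prod_i [0,t_i]$ with
  $y \in \prod_i (t_i+1)\Z$. Since $t_i+1 > \ell_i/L$, at most $(4L+2)^n$ of these
  boxes meet $\cB$. Let $\Gamma$ be the set of corners of the boxes that meet
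  $\cB$, and note that $0 \in \Gamma$. We use an auxiliary vector $h \in \Z^n$. The
  set $\cH_C$ consists of the inequalities that express $(z,h+y) \in R$, for all
  $y \in \Gamma$.

  As a witness for $z \in C \cap \Z^d$, take any $h \in R_z \cap \Z^n$. Consider an
  integer point $(z',h')$ in the same cell of $\cH_C$, with $z' \in C$. Then
  $K = R_z - h$ and $K' = R_{z'} - h'$ contain the same points of $\Gamma$. In
  particular both contain $0$, so their integer points lie in $\cB$ by~(a).

  Call a point $x \in K \cap \Z^n$ \emph{deep} if $x \pm nt_ie_i \in K$ for all $i$
  and both signs. In that case, $K$ contains $x + \prod_i [-t_i,t_i]$ by convexity,
  and hence the whole box in which $x$ lies. The corners of this box then belong
  to $K'$, and so does $x$. It remains to count the points that are not deep. A
  line parallel to $e_i$ meets $K$ in a segment, so it contains at most $2nt_i$
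  integer points of $K$ that violate the condition for $i$. At most $5^nv/\ell_i$
  such lines meet $\cB$. Therefore
  \[
    f(z) - f(z') \leq \sum_{i=1}^n 2nt_i \cdot \frac{5^nv}{\ell_i}
    \leq \frac{2n^2\,5^nv}{L} \leq \frac{\eps v}{(4\gamma)^n} \leq \eps f(z'),
  \]
  where the last step is~\eqref{eq:many}. The same argument applies with $K$ and
  $K'$ interchanged, so $f(z)$ and $f(z')$ are $\eps$-close.

  \medskip
  Altogether, $c(n) = \max\{n,\ 1+(2\omega+1)\,c(n-1)\}$ auxiliary variables
  suffice. There are polynomially many cells $C$. A wide cell contributes
  polynomially many functions, and a thin cell requires one recursive call on an
  input of polynomial length with the same $\eps$. As the recursion has depth at
  most $n$, the running time is polynomial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fptas}]
  The algorithm has three steps.
  \begin{enumerate}
    \item For real parameters, compute $\Delta$ as in Lemma~\ref{lem:grid} and
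      scale the variables $z$ by $\Delta$. From now on, only the parameters in
      $Z \cap \Z^d$ have to be considered.
    \item Compute an $\eps$-arrangement for $R$ with Lemma~\ref{lem:arrangement},
      and add the inequalities of $Z$.
    \item List its cells in $\R^{d+c(n)}$. In each cell that contains an integer
      point, compute one such point $(z',u')$, and put $z'$ into $S$ if $z' \in Z$.
      Undo the scaling at the end.
  \end{enumerate}
  Each step takes polynomial time, because $d+c(n)$ is fixed. Let
  $z \in Z \cap \Z^d$ have the witness $u$. The cell of $(z,u)$ contains an integer
  point, so the last step selects some $(z',u')$ in this cell. Then $z' \in Z$, and
  $f(z)$ and $f(z')$ are $\eps$-close.
\end{proof}

\end{document}
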